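\documentclass[leqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Claim}{Claim}[Theorem]
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\divi}{\operatorname{div}}

\begin{document}

\title[Exponential growth of dominant maps]{Exponential growth of dominant maps in positive characteristic}
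\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Kobayashi--Ochiai finiteness theorem, with an exponential bound, for targets having a big line bundle in a tensor power of the log cotangent sheaf. We then show that exponential growth actually occurs in every positive characteristic.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Kobayashi and Ochiai \cite{KO} proved that a complex variety has only finitely many dominant rational maps to a given variety of general type. This was extended to separable maps in any characteristic in \cite{DL}, to open varieties in \cite{Ts}, and to log schemes by Iwanari and Moriwaki \cite{IM}. The rigidity theorem behind the last result was generalized in \cite{Mo}. These theorems are cases of Lang's conjecture for points with values in a large function field. In this paper we ask how large the finite set can be. Heier \cite{He} conjectured a polynomial bound in characteristic zero, where Hacon, McKernan and Xu \cite{HMX} proved a linear bound for birational automorphisms. We show that, for a natural class of targets in characteristic $p$, the correct order of growth is exponential.

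Let $X$ be a variety over an algebraically closed field $k$. Let $V_m(X)$ be the space of those elements of $(\Omega_{k(X)/k})^{\otimes m}$ which have at most log poles along every divisorial valuation and are regular along every divisorial valuation having a center on $X$. Its dimension $q_m(X)$ is finite. If $X$ is smooth and proper, then $V_m(X)=H^0(X,(\Omega^1_X)^{\otimes m})$.

We say that a variety $Y$ is \emph{of tensor general type} if there are an integer $m\ge1$, a non-zero $\theta\in V_m(Y)$ and generators $y_1,\dots,y_r$ of the field $k(Y)$ such that $y_i\theta\in V_m(Y)$ for all $i$. A smooth proper variety of general type has this property. So does the complement of a normal crossing divisor $D$ in a smooth proper variety if $K+D$ is big. For smooth complex varieties, a theorem of Campana and P\u{a}un \cite{CP} shows that tensor general type is equivalent to log general type. In characteristic $p$ it is a weaker condition.

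We write $\Dom(X,Y)$ for the set of separable dominant rational maps $X\dashrightarrow Y$ under which every divisorial valuation with a center on $X$ has a center on $Y$. It contains all separable dominant morphisms. If $Y$ is proper, it is the set of all separable dominant rational maps.

\begin{MainTheorem}[Finiteness theorem]\label{thm:A}
Let $Y$ be of tensor general type. Then there are $m\ge1$ and $D\ge 2$, depending only on $Y$, such that
\[
\#\Dom(X,Y)\le D^{\,q_m(X)}
\]
for every variety $X$ over $k$.
\end{MainTheorem}

Our main result is that this bound is optimal up to the value of $D$, even for a fixed projective target. Put $n(p)=3p-2$ for $p\ge3$ and $n(2)=6$.

\begin{MainTheorem}[Exponential growth]\label{thm:B}
Assume that $k$ has characteristic $p>0$. There are normal projective varieties $Y$ and $X_i$ of dimension $n(p)$, all of tensor general type, and finite morphisms $X_i\to Y$ of degrees $d_i\to\infty$, \'etale over a fixed dense open set, with the following properties:
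\begin{enumerate}
\item For every $m$ there is $c_m$ such that $q_m(X_i)\le c_md_i$ for all $i$.
\item $\#\Dom(X_i,Y)\ge p^{d_i}$.
\item $\Bir(X_i)$ is finite and contains $(\ZZ/p\ZZ)^{d_i}$.
\end{enumerate}
Moreover, $\log\#\Dom(X_i,Y)$ and $\log\#\Bir(X_i)$ both lie between two positive multiples of $d_i$.
\end{MainTheorem}

This falls short of the classical problem. We do not prove that $Y$ is of general type in the usual sense, and we do not expect it to be. Thus Theorem~\ref{thm:B} does not determine the order of growth for targets with big canonical class, and it says nothing about Heier's conjecture over $\mathbb{C}$.

The maps in Theorem~\ref{thm:B} come from translations by rational points of a unipotent group. The source of these points is the following theorem.

\begin{MainTheorem}[Rational points]\label{thm:C}
Assume that $k$ has characteristic $p>0$. There are a smooth connected commutative unipotent group $U$ of dimension $n(p)-1$ over the rational function field $k(a)$ and constants $c,c'>0$ with the following properties:
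\begin{enumerate}
\item For every finite separable extension $K/k(a)$ of genus $g(K)$,
\[
\log\#U(K)\le c'\bigl(g(K)+[K:k(a)]\bigr).
\]
\item There is an infinite tower of finite separable extensions $K_i/k(a)$ with
\[
\log\#U(K_i)\ge c\bigl(g(K_i)+[K_i:k(a)]\bigr).
\]
\end{enumerate}
\end{MainTheorem}

Finiteness theorems for rational points of unipotent groups go back to Oesterl\'e \cite{Oe}. The closest earlier lower bound that we know is due to Abramovich and Voloch \cite{AV}. They found one-dimensional groups of height about $p^n$ with about $p^{2^n}$ points, which is subexponential in the height. Big subsheaves of differential forms in characteristic $p$ were exploited by Koll\'ar \cite{Ko}. The proof of Theorem~\ref{thm:A} is the rigidity argument of \cite{KO,DL}, written with valuations so as to avoid resolution of singularities, followed by B\'ezout's theorem.

The idea of Theorem~\ref{thm:C} is as follows. A point of $U$ is a differential form $u^p\,da/a$ which is fixed by a certain power of the Cartier operator. Over $k$, this imposes more equations than there are unknowns. However, if the form and its poles are defined over a suitable finite field, then the equations given by the residues hold automatically. Only $g$ linear equations remain, and on a curve with many rational points they leave a large space of solutions. Using such curves to beat a count of parameters is the idea behind the codes of Goppa and of Tsfasman, Vl\u{a}du\c{t} and Zink \cite{TVZ}. We use the tower of Garcia and Stichtenoth \cite{GS}.

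In \S1 we collect basic facts on regular tensors. \S2 is the proof of Theorem~\ref{thm:A}. In \S3 we construct $U$ and prove Theorem~\ref{thm:C}. Theorem~\ref{thm:B} is proved in \S4.

\subsection*{Conventions and terminology}
\begin{enumerate}
\item A variety is an integral separated scheme of finite type over $k$. A function field is a finitely generated extension $F$ of $k$, and $\Omega_F$ means $\Omega_{F/k}$.

\item A divisorial valuation $v$ of $F$ is the order of vanishing along a prime divisor on a normal variety with function field $F$. Its ring is $\OO_v$.

\item We let $\Lambda_v\subseteq\Lambda_v^{\log}\subseteq\Omega_F$ be the $\OO_v$-modules generated by $\{df\mid f\in\OO_v\}$ and by $\{df/f\mid f\in F^\times\}$ respectively. Since $k$ is perfect, both are lattices in $\Omega_F$. An element of $\Omega_F^{\otimes m}$ is \emph{regular} at $v$ if it lies in $\Lambda_v^{\otimes m}$. It has \emph{at most log poles} at $v$ if it lies in $(\Lambda_v^{\log})^{\otimes m}$.

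\item For $0\ne\xi\in\Omega_F^{\otimes m}$ and a uniformizer $\varpi$ of $\OO_v$, we let $\ord_v\xi$ be the largest $j$ with $\xi\in\varpi^j\Lambda_v^{\otimes m}$. Note that $\ord_v(df)\ge v(f)-1$.
\end{enumerate}

\section{Regular tensors}

\begin{Lemma}\label{lem:finite}
The space $V_m(X)$ is finite dimensional over $k$.
\end{Lemma}

\begin{proof}
Let $X'$ be a normal projective variety birational to $X$. The valuations of all but finitely many prime divisors of $X'$ have a center on $X$. Along each of the remaining divisors, an element of $V_m(X)$ has order at least $-m$. Hence $V_m(X)$ is contained in the space of global sections of a coherent reflexive sheaf on $X'$.
\end{proof}

\begin{Lemma}\label{lem:pullback}
Let $Y$ be a variety, $\iota:k(Y)\to F$ an embedding of function fields over $k$, and $w$ a divisorial valuation of $F$. Let $\theta\in V_m(Y)$. Then $\iota(\theta)$ has at most log poles at $w$. It is regular at $w$ if $w\circ\iota$ has a center on $Y$. In particular, $f^*V_m(Y)\subseteq V_m(X)$ for $f\in\Dom(X,Y)$.
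\end{Lemma}

\begin{proof}
If $w\circ\iota$ is trivial, then $\iota(k(Y))\subseteq\OO_w$, so that $\iota(\theta)$ is regular at $w$. Suppose that it is not trivial. The transcendence degree of the residue field extension is at most that of $F$ over $k(Y)$. Hence the residue field of $w\circ\iota$ has transcendence degree $\dim Y-1$ over $k$. By Zariski's lemma \cite[Lemma 2.45]{KM}, $w\circ\iota$ is a multiple of a divisorial valuation $v$. Since $\iota(\OO_v)\subseteq\OO_w$, we have $\iota(\Lambda_v)\subseteq\Lambda_w$ and $\iota(\Lambda_v^{\log})\subseteq\Lambda_w^{\log}$.
\end{proof}

\section{Finiteness theorem}

By Lemmas~\ref{lem:finite} and \ref{lem:pullback}, Theorem~\ref{thm:A} is the case $V=V_m(X)$ of the following statement.

\begin{Theorem}\label{thm:count}
Let $Y$ be of tensor general type, with $m,\theta,y_1,\dots,y_r$ as in the definition. Put $\theta_0=\theta$ and $\theta_i=y_i\theta$. There is a constant $D$, depending only on these data, with the following property. For every function field $F$ and every finite dimensional $k$-subspace $V\subseteq\Omega_F^{\otimes m}$, there are at most $D^{\dim V}$ separable embeddings $\iota:k(Y)\to F$ over $k$ such that $\iota(\theta_i)\in V$ for all $i$.
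\end{Theorem}

\begin{proof}
Let $n=\dim Y$, and let $G_1,\dots,G_s$ generate the ideal of relations among $y_1,\dots,y_r$. Choose polynomials $h$ and $h_J$ with $h(y)\ne0$ and
\[
h(y)\,\theta=\sum_Jh_J(y)\,dy_{j_1}\otimes\cdots\otimes dy_{j_m}.
\]
A separable embedding $\iota$ is injective on tensors. Thus $\iota(\theta_0)\ne0$, and the point $(\iota(\theta_0),\dots,\iota(\theta_r))$ of $V^{r+1}$ determines $\iota$. Given finitely many such embeddings, we can choose an $F$-linear form $\lambda:\Omega_F^{\otimes m}\to F$ which kills none of the $\iota(\theta_0)$. It is therefore enough to bound the number of $\iota$ with $\lambda(\iota(\theta_0))\ne0$, for a fixed $\lambda$.

Let $Z$ be the set of $\xi=(\xi_0,\dots,\xi_r)\in V^{r+1}$ such that $\lambda(\xi_0)\ne0$ and the functions $x_i=\lambda(\xi_i)/\lambda(\xi_0)$ satisfy the following conditions:
\begin{enumerate}
\item[(a)] $\xi_i=x_i\xi_0$ for all $i$, and $G_j(x)=0$ for all $j$.
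\item[(b)] $h(x)\,\xi_0=\sum_Jh_J(x)\,dx_{j_1}\otimes\cdots\otimes dx_{j_m}$.
\item[(c)] $dx_{i_1}\wedge\cdots\wedge dx_{i_n}\ne0$ for some $i_1,\dots,i_n$.
\end{enumerate}
The points that we wish to count lie in $Z$.

The elements $\xi_i$, $\lambda(\xi_i)$ and $d\lambda(\xi_i)$ depend $k$-linearly on $\xi$. Clear denominators in (a) and (b), and expand in $k$-bases of $F$ and of $\Omega_F^{\otimes m}$. We obtain polynomial equations on the affine space $V^{r+1}$. Their degrees are at most a number $D_0\ge2$ which depends only on $m$, the $G_j$, $h$ and the $h_J$. In the same way, (c) is an open condition. Hence $Z$ is open in a closed set defined by equations of degree at most $D_0$.

\begin{Claim}
The set $Z$ is finite.
\end{Claim}

Suppose that $Z$ contains an irreducible curve, and let $T$ be its smooth projective model. The generic point of the curve is an element $\xi\in V^{r+1}\otimes_kk(T)$. Let $F'$ be the fraction field of $F\otimes_kk(T)$. Then (a), (b) and (c) hold in $F'$, with $d$ the differential relative to $k(T)$. By (c), the field $k(x_1,\dots,x_r)$ has transcendence degree at least $n$. By (a), the rule $y_i\mapsto x_i$ therefore defines an embedding $\iota:k(Y)\to F'$. By (a) and (b), $\xi_i$ is the image of $\iota(\theta_i)$ in
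\[
\Omega_{F'/k(T)}^{\otimes m}=\Omega_F^{\otimes m}\otimes_FF'.
\]

Let $b\in T$ be a closed point with local parameter $\tau$. Let $w$ be the divisorial valuation of $F'$ which is trivial on $F$ and extends $\ord_b$. Its residue field is $F$. Every non-zero element of $F'$ is a power of $\tau$ times a unit of $\OO_w$, and the relative differential of $\tau$ is zero. Thus the image of $\Lambda_w^{\log}$ is contained in $\Omega_F\otimes_F\OO_w$. By Lemma~\ref{lem:pullback},
\[
\xi_i\in\Omega_F^{\otimes m}\otimes_F\OO_w.
\]
Write $\xi_i=\sum_\alpha c_\alpha e_\alpha$, where $\{e_\alpha\}$ is a basis of $V$ and $c_\alpha\in k(T)$. If the largest order of a pole of the $c_\alpha$ at $b$ were $\nu>0$, then the reduction of $\tau^\nu\xi_i$ would be a non-trivial $k$-linear relation among the $e_\alpha$. Hence the $c_\alpha$ have no poles on $T$ and are constant. This is impossible for the generic point of a curve, and the claim follows.

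\medskip
By the claim, $Z$ consists of isolated solutions of equations of degree at most $D_0$ in $(r+1)\dim V$ variables. B\'ezout's inequality gives $\#Z\le D_0^{(r+1)\dim V}$.
\end{proof}

\begin{Remark}
Suppose that $X$ and $Y$ are smooth and proper of the same dimension and that $|mK_Y|$ is birational. Regarding pluricanonical forms as tensors, we may take $V=H^0(X,mK_X)$. Then $\#\Dom(X,Y)\le D^{h^0(X,mK_X)}$ in every characteristic.
\end{Remark}

\section{A unipotent group with many rational points}

From now on $k$ has characteristic $p>0$. We put
\[
R=\begin{cases}p^2&\text{if }p\ge3,\\ 8&\text{if }p=2,\end{cases}
\qquad Q=R^2=p^\ell,\qquad \delta=(\ell-1)(p-1)=n(p)-1 .
\]
Note that $R-2\ge2p$.

\subsection{The group}
Let $U$ be the subgroup of $\mathbb{G}_a^{\ell+\delta}$ over $\FF_p(a)$, with coordinates $u_0,\dots,u_{\ell-1}$ and $z_{ij}$, defined by
\begin{equation}\label{eq:U}
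u_i=u_{i+1}^p+\sum_{j=1}^{p-1}a^jz_{ij}^p\quad(0\le i\le\ell-2),
\qquad u_{\ell-1}=u_0^p .
\end{equation}

\begin{Lemma}\label{lem:U}
The group $U$ is \'etale over the affine space with coordinates $z_{ij}$, and it is geometrically integral of dimension $\delta$.
\end{Lemma}

\begin{proof}
The Jacobian matrix of \eqref{eq:U} with respect to the $u_i$ is the identity. Over a field containing $\alpha=a^{1/p}$, replace the coordinate $z_{i1}$ by $w_i=u_{i+1}+\sum_j\alpha^jz_{ij}$. The equations become $u_i=w_i^p$ for $i\le\ell-2$ and $u_{\ell-1}=u_0^p$. They define an affine space of dimension $\delta$.
\end{proof}

The next lemma says that the poles of a point of $U$ are controlled by the zeros of $\eta=da/a$.

\begin{Lemma}\label{lem:poles}
Let $F$ be a function field and let $a\in F$ with $da\ne0$. Let $(u_i,z_{ij})$ be a solution of \eqref{eq:U} in $F$ with $u_0\ne0$. Let $v$ be a divisorial valuation of $F$, and put $\rho=\ord_v\eta\ge-1$. Then we have the following:
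\begin{enumerate}
\item $v(u_i)\ge-\rho-1$ and $v(z_{ij})\ge-\rho-1-|v(a)|$.
\item If $\rho\ge0$, then $v(u_i)\ge-\rho$.
\item If $\rho\ge0$ and $v(a)=0$, then $v(z_{ij})\ge-\rho$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $e=\rho+1\ge0$. Choose an $F$-linear form $\lambda$ on $\Omega_F$ with $\lambda(\Lambda_v)\subseteq\OO_v$ and $v(\lambda(\eta))=\rho$. The derivation $\partial f=\lambda(df)/\lambda(\eta)$ satisfies
\[
\partial a=a,\qquad v(\partial f)\ge v(f)-e .
\]
It acts on $a^jF^p$ as multiplication by $j$. Hence, for $0\le j\le p-1$, the term of the $i$-th equation in \eqref{eq:U} which lies in $a^jF^p$ is equal to $\bigl(1-(\partial-j)^{p-1}\bigr)u_i$. Its valuation is therefore at least $v(u_i)-(p-1)e$. In terms of $\gamma_i=v(u_i)+e$, this says
\begin{equation}\label{eq:ineq}
p\gamma_{i+1}\ge\gamma_i,\qquad p\bigl(v(z_{ij})+e\bigr)\ge\gamma_i-jv(a)\qquad(0\le i\le\ell-2).
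\end{equation}
The last equation of \eqref{eq:U} gives $\gamma_{\ell-1}=p\gamma_0-(p-1)e$. Since $\gamma_{\ell-1}\ge p^{1-\ell}\gamma_0$, we obtain
\[
(p-p^{1-\ell})\gamma_0\ge(p-1)e .
\]
Thus all $\gamma_i\ge0$, and all $\gamma_i>0$ if $e>0$. The three assertions now follow from \eqref{eq:ineq}, because $v$ takes integer values.
\end{proof}

\subsection{The Cartier operator}
Let $C$ be a smooth projective geometrically connected curve over a perfect field of characteristic $p$, with function field $K$. Recall that the Cartier operator $\CC$ on rational $1$-forms is additive and satisfies
\[
\CC(f^p\omega)=f\,\CC(\omega),\qquad\CC(df)=0,\qquad\CC(df/f)=df/f .
\]
It preserves $H^0(C,\Omega^1_C(S))$ for every reduced divisor $S$, and we have $(\Res_P\CC(\omega))^p=\Res_P\omega$ at every rational point $P$.

\begin{Lemma}\label{lem:cartier}
Let $a\in K$ with $da\ne0$. Then the coordinate $u_0$ gives an isomorphism
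\[
U(K)\simeq\{u\in K\mid\CC^\ell(u^p\eta)=u^p\eta\}.
\]
\end{Lemma}

\begin{proof}
The elements $1,a,\dots,a^{p-1}$ form a basis of $K$ over $K^p$. Thus, for any $u_0\in K$, the first $\ell-1$ equations of \eqref{eq:U} determine all other coordinates uniquely. For $1\le j\le p-1$ the form $a^j\eta$ is exact, so that $\CC(u_i\eta)=u_{i+1}\eta$ for $i\le\ell-2$. Moreover $\CC(u_0^p\eta)=u_0\eta$. Hence $\CC^\ell(u_0^p\eta)=u_{\ell-1}\eta$, and the last equation of \eqref{eq:U} is the stated condition.
\end{proof}

\begin{Proposition}\label{prop:upper}
If $K/k(a)$ is finite and separable of genus $g$, then
\[
\#U(K)\le Q^{\,g+2[K:k(a)]}.
\]
\end{Proposition}

\begin{proof}
Let $S$ be the polar divisor of $\eta$. It is reduced, of degree at most $2[K:k(a)]$. By (1) and (2) of Lemma~\ref{lem:poles}, the form $u_0^p\eta=u_{\ell-1}\eta$ lies in $H^0(C,\Omega^1_C(S))$. This space has dimension at most $g+\deg S$. Vectors fixed by the semilinear map $\CC^\ell$ which are independent over $\FF_Q$ are independent over $k$. Indeed, if a shortest relation among them is normalized to have one coefficient $1$, then applying $\CC^\ell$ shows that all its coefficients lie in $\FF_Q$. The bound now follows from Lemma~\ref{lem:cartier}.
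\end{proof}

\subsection{Curves with many points}
We use the following theorem of Garcia and Stichtenoth \cite[\S3]{GS}.

\begin{Theorem}\label{thm:GS}
Let $F_1=\FF_Q(x_1)$ and $F_{i+1}=F_i(x_{i+1})$, where
\[
x_{i+1}^R+x_{i+1}=\frac{x_i^R}{x_i^{R-1}+1}.
\]
Then $F_i$ is the function field of a smooth projective geometrically connected curve $C_i$ over $\FF_Q$ of genus $g_i<R^i$, and $g_2=(R-1)^2$. The morphism $\pi_i:C_i\to C_1=\PP^1$ is separable of degree $R^{i-1}$. It is \'etale outside $x_1=\infty$ and the roots of $x_1^R+x_1$. Every point $x_1=\alpha\in\FF_Q$ with $\alpha^R+\alpha\ne0$ splits into $R^{i-1}$ rational points of $C_i$.
\end{Theorem}

We now specify the function $a$ by
\[
b=x_1^R+x_1,\qquad a=b^{R-1}-1 .
\]

\begin{Proposition}\label{prop:lower}
We have $\#U(F_i)\ge Q^{\,2R^{i-1}}$ for all $i$.
\end{Proposition}

\begin{proof}
Since $ab=x_1^Q-x_1$, the divisor of zeros $S_1$ of $a$ on $\PP^1$ is reduced and consists of the completely split points of Theorem~\ref{thm:GS}. Let $E$ be the sum of $\infty$ and the $R$ zeros of $b$. From $\eta=-b^{R-2}dx_1/a$ we find
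\[
\divi(\eta)=(R-2)E-S_1
\]
on $\PP^1$. Put $S=\pi_i^*S_1$, which is a reduced sum of $\FF_Q$-rational points. Consider the $\FF_Q$-vector space
\[
M=\{u^p\eta\mid u\in H^0(C_i,\OO(2\pi_i^*E))\}.
\]
Because $R-2\ge2p$, it is contained in $H^0(C_i,\Omega^1(S))$. By the Riemann--Roch theorem,
\[
\dim_{\FF_Q}M\ge2(R+1)R^{i-1}-g_i+1 .
\]

The operator $\CC^\ell$ is $\FF_Q$-linear. Let $\omega\in M$ and $P\in S$. Then $\Res_P\omega\in\FF_Q$, and hence
\[
\Res_P\CC^\ell(\omega)=(\Res_P\omega)^{1/Q}=\Res_P\omega .
\]
Thus $\CC^\ell(\omega)-\omega$ has at most simple poles and no residues, that is, it is regular. We obtain a linear map
\[
\CC^\ell-1:M\longrightarrow H^0(C_i,\Omega^1).
\]
Its kernel has dimension at least $2(R+1)R^{i-1}-2g_i+1>2R^{i-1}$. By Lemma~\ref{lem:cartier}, this kernel is in bijection with $U(F_i)$.
\end{proof}

From now on we regard $C_i$ as a curve over $k$, and we put $K_i=k(C_i)$. Then $U(F_i)\subseteq U(K_i)$, $g_i<R^i$ and $[K_i:k(a)]=(R-1)R^i$. Hence Propositions~\ref{prop:upper} and \ref{prop:lower} prove Theorem~\ref{thm:C}.

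\section{Varieties with exponentially many dominant maps}

Choose a normal projective variety $Y$ with a morphism to $C_2$ whose generic fiber contains $U_{K_2}$ as a dense open set. For $i\ge2$, let $L_i$ be the function field of $U_{K_i}$,and let $X_i$ be the normalization of $Y$ in $L_i$. Thus $X_2=Y$. By Lemma~\ref{lem:U}, we have $L_i=L_2\otimes_{K_2}K_i$. Therefore $X_i$ has dimension $n(p)$, and the morphism $f_i:X_i\to Y$ is finite of degree
\[
d_i=R^{i-2}.
\]
It is \'etale outside the inverse image of $E\subset\PP^1$.

\begin{Proposition}\label{prop:big}
Every $X_i$ with $i\ge2$ is of tensor general type.
\end{Proposition}

\begin{proof}
Let $\Sigma\subset C_i$ be the finite set of zeros and poles of $a$ and of $\eta$. Choose $N$ such that
\[
N\ge|\ord_P\eta|+|\ord_Pa|+1\qquad(P\in\Sigma).
\]
Since $g_i\ge2$, the line bundle $(\Omega^1_{C_i})^{\otimes m}(-N\Sigma)$ is very ample for some $m\ge1$. Let $\theta_0,\dots,\theta_s$ be a basis of its sections. Their ratios generate $K_i$, and they belong to $V_m(X_i)$ by Lemma~\ref{lem:pullback}. The field $L_i$ is generated over $K_i$ by the coordinates of $U$. It therefore suffices to show that, for each coordinate $y$, the tensor $y\theta_0$ is regular at every divisorial valuation $v$ of $L_i$. Put $\rho=\ord_v\eta$.

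First we assume that the center of $v$ on $C_i$ is the generic point or a closed point outside $\Sigma$. At this center, $a$ is a unit and $\eta$ generates $\Omega^1_{C_i}$. Hence $v(a)=0$, $\rho\ge0$ and $\ord_v\theta_0\ge m\rho$. By (2) and (3) of Lemma~\ref{lem:poles}, $v(y)\ge-\rho$. Thus $y\theta_0$ is regular at $v$.

Next we assume that the center is a point $P\in\Sigma$, with local parameter $\tau$. Put $\mu=v(\tau)\ge1$ and $\nu=\ord_v(d\tau)\ge0$. Then
\[
\rho=\mu\ord_P\eta+\nu,\qquad v(a)=\mu\ord_Pa .
\]
By (1) of Lemma~\ref{lem:poles}, $v(y)\ge-N\mu-\nu$. On the other hand, $\ord_v\theta_0\ge N\mu+m\nu$. Thus $y\theta_0$ is again regular at $v$.
\end{proof}

\begin{Proposition}\label{prop:linear}
For every $m$ there is $c_m$ such that $q_m(X_i)\le c_md_i$ for all $i\ge2$.
\end{Proposition}

\begin{proof}
The proof consists in expanding a tensor along the zero section of $U$. In this proof, $\Omega$ always denotes differentials over $k$.

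\begin{Claim}
There is an integer $l_0$, independent of $i$, such that no non-zero element of $V_m(X_i)$ vanishes to order $l_0$ or more at the origin of $U_{K_i}$.
\end{Claim}

Let $W\subseteq\Omega_{L_2}^{\otimes m}$ be the space of tensors which are regular along all prime divisors of the generic fiber $Y_{K_2}$. It is the space of sections of a coherent reflexive sheaf on $Y_{K_2}$, so it is finite dimensional over $K_2$. Let $I$ be the ideal of the origin in $U_{K_2}$. By Krull's intersection theorem, the $K_2$-linear map
\[
W\longrightarrow\Omega_{U_{K_2}}^{\otimes m}\big/I^{l_0}\Omega_{U_{K_2}}^{\otimes m}
\]
is injective for some $l_0$. Since $K_i/K_2$ is separable, the generic fiber of $X_i\to C_i$ is the \'etale cover $Y_{K_2}\otimes_{K_2}K_i$ of $Y_{K_2}$. By flat base change, $V_m(X_i)\subseteq W\otimes_{K_2}K_i$, and the displayed map remains injective over $K_i$. This proves the claim.

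\medskip
We next extend $U_{K_i}$ over $C_i$. Let $A$ be the polar divisor of $a$ on $C_i$, and put $\mathcal{N}=\OO(-A)$. If $z$ is a local section of $\mathcal{N}$, then so is $a^jz^p$ for $0\le j\le p-1$. Thus the equations \eqref{eq:U} define a closed subscheme $\UU$ of the total space of $\mathcal{N}^{\oplus(\ell+\delta)}$. In a local frame of $\mathcal{N}$, their Jacobian matrix with respect to the $u$-coordinates is still the identity. Hence $\UU$ is \'etale over the total space of $\mathcal{N}^{\oplus\delta}$. In particular, $\UU$ is smooth over $C_i$ and is a variety with function field $L_i$. Every element of $V_m(X_i)$ is regular along the prime divisors of $\UU$, and is therefore a section of $\Omega_\UU^{\otimes m}$.

Let $\mathcal{I}$ be the ideal of the zero section of $\UU$. By the claim, $V_m(X_i)$ injects into the space of global sections of
\[
\mathcal{E}=\Omega_\UU^{\otimes m}\big/\mathcal{I}^{l_0}\Omega_\UU^{\otimes m},
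\]
which we regard as a vector bundle on $C_i$. We have $\mathcal{I}/\mathcal{I}^2\simeq\OO(A)^{\oplus\delta}$, and $\Omega_\UU/\mathcal{I}\Omega_\UU$ is an extension of $\OO(A)^{\oplus\delta}$ by $\Omega^1_{C_i}$. Consequently $\mathcal{E}$ has a filtration, of length independent of $i$, whose graded pieces are of the form
\[
(\Omega^1_{C_i})^{\otimes j}(lA)\qquad(0\le j\le m,\ \ 0\le l\le m+l_0).
\]
Each of them has at most $2mg_i+(m+l_0)\deg A+1$ independent sections. Since $g_i<R^2d_i$ and $\deg A=(R-1)R^2d_i$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Proposition~\ref{prop:big}, the varieties $Y$ and $X_i$ are of tensor general type. Assertion (1) is Proposition~\ref{prop:linear}.

A point $P\in U(K_i)$ defines a translation $T_P\in\Bir(X_i)$. The rational map $f_i\circ T_P$ is separable and dominant, and it pulls the coordinate $u_0$ back to $u_0+u_0(P)$. By Lemma~\ref{lem:cartier}, different points give different maps. The group $U(K_i)$ is killed by $p$, and by Proposition~\ref{prop:lower} its order is at least $Q^{2R^{i-1}}\ge p^{d_i}$. This proves (2) and shows that $\Bir(X_i)$ contains $(\ZZ/p\ZZ)^{d_i}$.

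Finally, Theorem~\ref{thm:A} and (1) give $\#\Dom(X_i,Y)\le D^{c_md_i}$, where $m$ and $D$ depend only on $Y$. The fibers of the map
\[
\Bir(X_i)\longrightarrow\Dom(X_i,Y),\qquad\sigma\longmapsto f_i\circ\sigma,
\]
have at most $d_i$ elements. Hence $\#\Bir(X_i)\le d_iD^{c_md_i}$. This completes the proof of (3) and of the last assertion.
\end{proof}

\end{document}
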